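# A short proof of large-amplitude stability for the Boltzmann equation with a large potential and diffuse walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Lee showed that the cutoff Boltzmann equation in a bounded domain, with a large external potential and diffuse reflection, has global exponentially decaying solutions for data of arbitrary amplitude and small relative entropy. We give a short proof of this theorem, including the small-data theory on which it rests. The proof uses no stochastic cycles, no iterated Duhamel formula, no elliptic estimates and no linearized semigroup. It also covers Lipschitz domains and $C^2$ potentials, and gives a bound that is cubic, rather than exponential, in the amplitude.

## 1. Statement and background

Let $\Omega\subset\mathbb R^3$ be a bounded connected Lipschitz domain with outer normal $n$, and let $0\le\Phi\in C^2(\bar\Omega)$. We study
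$$
\partial_tF+v\cdot\nabla_xF-\nabla\Phi\cdot\nabla_vF=Q(F,F):=\iint_{\mathbb R^3\times\mathbb S^2}B\,(F'F'_*-FF_*)\,d\omega\,dv_* .
$$
Here $v'=v-((v-v_*)\cdot\omega)\omega$ and $v'_*=v+v_*-v'$. The kernel is $B=|v-v_*|^\gamma b(\cos\theta)$, where $\theta$ is the angle between $v-v_*$ and $\omega$, $0\le\gamma\le1$, $0\le b\le C_b|\cos\theta|$, and $b$ is not a.e. zero. We may take $b$ even.

With $\mu=e^{-|v|^2/2}$, the boundary condition is
$$
F(t,x,v)=c_\mu\,\mu(v)\int_{n\cdot v_*>0}F(t,x,v_*)\,n\cdot v_*\,dv_*\qquad(x\in\partial\Omega,\ n\cdot v<0),
$$
where $c_\mu$ makes $d\sigma_x=c_\mu\,\mu\,(n(x)\cdot v)_+\,dv$ a probability measure.

Put
$$
H=\tfrac12|v|^2+\Phi,\qquad M=e^{-H},\qquad F=M(1+u),\qquad W=(1+H)^{\beta/2}\sqrt M,\qquad \|u\|=\operatorname*{ess\,sup}_{x,v}W|u| .
$$
Thus $\|u\|$ is the norm $\|wf\|_{L^\infty}$ of [KL], where $F=M+\sqrt Mf$ and $w=(1+H)^{\beta/2}$. Also put
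$$
\mathcal E(F)=\iint\Big(F\log\frac FM-F+M\Big)dx\,dv,\qquad \nu_0=\inf_v\iint B\mu_*\,d\omega\,dv_*,\qquad \lambda=\tfrac12\nu_0e^{-\|\Phi\|_\infty}.
$$

**Theorem.** *Let $\beta\ge4$. There are $\delta_0,\lambda_0,C>0$, depending only on $\Omega,\Phi,B,\beta$, such that the following holds whenever $F_0=M(1+u_0)\ge0$ and $\iint F_0=\iint M$.*

*(a) If $\|u_0\|\le\delta_0$, there is a unique global mild solution. It satisfies $F\ge0$ and $\|u(t)\|\le Ce^{-\lambda_0t}\|u_0\|$.*

*(b) For every $A\ge1$ there is $\varepsilon_A>0$ such that, if $\|u_0\|\le A$ and $\mathcal E(F_0)\le\varepsilon_A$, there is a unique global mild solution. It satisfies $F\ge0$ and*
$$
\|u(t)\|\le CA^3e^{-\min(\lambda_0,\lambda)t}\qquad(t\ge0).
$$

Mild solutions, defined in §2, have $\|u(t)\|$ bounded on bounded time intervals.

### Previous results

Guo [G] developed the $L^2$–$L^\infty$ theory for small data in bounded domains. C. Kim [K] treated large potentials on the torus, using Asano's transversality theorem [As]. Large amplitudes were reached by Duan, Huang, Wang and Yang [DHWY], then by Duan and Wang [DW] with diffuse walls, and by Wang and Wang [WW] with a large potential on the torus. The recent large-data results [HJKLP, L] are conditional and concern the force-free torus.

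The best result for the present problem, and the only proof I know, is that of J. Kim and D. Lee [KL, Theorems 2.4 and 2.5]. They state (a) and (b) for $C^1$ domains, $\Phi\in C^3$ and $\beta>5$, with the bound
$$
CA^5\exp(CA^5/2\lambda)\,e^{-\min(\lambda_0,\lambda/8)t}
$$
in (b). The theorem above contains both of their statements.

### What is new

The main contribution is the proof, which reduces the theorem to two statements.

- A bounded solution that is small in $L^1$ on a given time interval decays in weighted $L^\infty$ on that interval (Proposition 6).
- A bounded, massless, almost freely transported function with little dissipation is small in $L^1$ (Proposition 7).

Proposition 6 serves both small and large data, and replaces the separate linear and nonlinear double Duhamel expansions of [KL]. This is possible because the gain term is bounded, uniformly in $v$, by a single velocity average (Lemma 1). Proposition 7 replaces the elliptic test-function estimates: after extension by zero, it comes down to comparing coefficients of a polynomial. Asano's theorem is replaced by a Wronskian identity (Lemma 5).

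In particular, we need neither the inequality $|(x-y)\cdot n(x)|\le C|x-y|^2$ on $\partial\Omega$ nor $H^2$ elliptic regularity. Both are used in [KL], and both can fail in $C^1$ domains. As in [KL], the constants $\delta_0,\lambda_0,\varepsilon_A$ are not explicit.

### Borrowed ideas

Bounding a velocity average first, and deducing a lower bound on the collision frequency, is the strategy of [DW]. Pointwise bounds of the gain term by velocity integrals appear in [DW, KK]. Chang and Zhong [CZ] treat diffuse reflection in $C^1$ domains by a strict contraction for the boundary flux, and Lemma 2 is a version of this.

Compactness combined with the rigidity of local Maxwellians goes back to [De, G]. A quantitative relative of Proposition 7 on the force-free torus is in [L, §3]. The isolation of conjugate points is classical Jacobi–Morse theory. No result of the papers just mentioned is used below.

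## 2. Preliminaries

Constants $C,c>0$ depend only on $\Omega,\Phi,B,\beta$ unless stated otherwise. Write $\langle v\rangle=(1+|v|^2)^{1/2}$, $\mathcal O=\Omega\times\mathbb R^3$, $\mathcal O_T=(0,T)\times\mathcal O$, and
$$
\|u\|_T=\operatorname*{ess\,sup}_{\mathcal O_T}W|u|,\qquad \|u\|_{L^1_M}=\int_{\mathcal O_T}|u|M .
$$

### Flights

We recall the standard description of transport along characteristics (compare [CIP, Ch. 9]). Extend $\Phi$ to a function in $C^2_c(\mathbb R^3)$. The flow $(X_s,V_s)(x,v)$ of $\dot X=V$, $\dot V=-\nabla\Phi(X)$ is $C^1$ and preserves $H$ and $dx\,dv$.

A *flight* is a maximal arc of a trajectory in $\mathcal O_T$. The derivative along flights is $D=\partial_t+v\cdot\nabla_x-\nabla\Phi\cdot\nabla_v$, and $DM=DW=0$. Let $\Gamma_\pm$ be the set of $(x,v)$ such that $\partial\Omega$ is differentiable at $x$ and $\pm n\cdot v>0$.

The map $(s,x,v)\mapsto(X_s,V_s)$ on $\mathbb R\times\partial\Omega\times\mathbb R^3$ is locally Lipschitz with Jacobian $|n\cdot v|$. This is immediate at $s=0$, and follows for all $s$ by volume preservation. The area formula therefore gives two facts.

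- Trajectories meeting the boundary outside $\Gamma_+\cup\Gamma_-$ fill a null set. So almost every flight starts at $t=0$ or on $\Gamma_-$, and ends at $t=T$ or on $\Gamma_+$.
- Integrating over $\mathcal O_T$ amounts to integrating in time along each flight, and then over flights. In terms of either endpoint, the measure on flights is $dx\,dv$ at $t=0,T$, and $|n\cdot v|\,dt\,dS\,dv$ on $\Gamma_\pm$.

Hence a function $U$ that is absolutely continuous along almost every flight has time slices and boundary traces defined a.e. When the terms are integrable, the fundamental theorem of calculus gives
$$
\Big[\int_{\mathcal O}U\Big]_0^t+\int_0^t\!\!\int_{\partial\Omega\times\mathbb R^3}U\,n\cdot v=\int_{\mathcal O_t}DU. \tag{1}
$$

Call $u$ *admissible* if it is absolutely continuous along almost every flight, $Wu$ and $\langle v\rangle^{-1}WDu$ are bounded on $\mathcal O_T$, and the diffuse boundary condition holds:
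$$
u|_{\Gamma_-}=\bar u,\qquad\text{where}\quad \bar u(t,x):=\int u(t,x,v)\,d\sigma_x(v).
$$
The bound $W|u|\le\|u\|_T$ passes along flights to all time slices and to the traces. We usually omit "a.e." from now on.

### The equation for $u$

Define
$$
\mathcal Q(g,h)=\iint BM_*\,g'h'_*\,d\omega\,dv_*,\qquad \Lambda g=\iint BM_*\,g_*\,d\omega\,dv_*,\qquad \nu=\Lambda1,
$$
$$
G(u)=\mathcal Q(1+u,1+u)-\Lambda(1+u)=\mathcal Q(u,1)+\mathcal Q(1,u)+\mathcal Q(u,u)-\Lambda u .
$$
Then $\nu\asymp\langle v\rangle^\gamma$ and $\nu\ge2\lambda$. A *(mild) solution* is an admissible $u$ with $u(0)=u_0$ and
$$
Du+(\nu+\Lambda u)\,u=G(u). \tag{2}
$$
This is the Boltzmann equation divided by $M$. Its integrated form along flights is the Duhamel formulation of [KL]. Equivalently,
$$
Du=-\mathcal Lu+\mathcal Q(u,u)-u\Lambda u,\qquad \mathcal Lg=\iint BM_*(g+g_*-g'-g'_*)\,d\omega\,dv_* . \tag{3}
$$

### Classical facts

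We quote only the following.

1. The measure $BMM_*\,d\omega\,dv_*\,dv$ is invariant under $v\leftrightarrow v_*$ and under $(v,v_*)\leftrightarrow(v',v'_*)$. Hence $Q(F,F)$ is orthogonal to $1,v,|v|^2$, and $\int Q(F,F)\log F\,dv\le0$ for $F$ between two Gaussians [CIP, Ch. 3].
2. Let $\Pi$ be the orthogonal projection of $L^2(\mu\,dv)$ onto $\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$. Grad's coercivity estimate in the velocity variable [Gr] states that
$$
\int g\,\mathcal Lg\,M\,dv\ge c\int|g-\Pi g|^2M\,dv\qquad\text{for }g\in L^2(\nu\mu\,dv). \tag{4}
$$
3. Pinsker's inequality: $\|F-M\|_{L^1}^2\le2\|M\|_{L^1}\,\mathcal E(F)$ if $F\ge0$ has the same mass as $M$.

## 3. The collision estimate

For fixed $(t,x)$, define the velocity average
$$
[g]=\Big(\int|Wg|^{10}\langle v\rangle^{-4}\,dv\Big)^{1/10}.
$$
At boundary points we integrate only over $n\cdot v>0$. Clearly $[g]\le C\|g\|$, and Hölder's inequality gives $|\bar g|\le C[g]$.

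Splitting the integral at $|v|=R$ gives $[g]^{10}\le CR^{-1}\|g\|^{10}+C\|g\|^9\int_{|v|\le R}|g|\,dv$. So for every $\eta>0$ there are $R$ and $C_\eta$ with
$$
[g]\le\eta\|g\|+C_\eta\int_{|v|\le R}|g|\,dv. \tag{5}
$$

**Lemma 1.** *For $\beta\ge3$,*
$$
W|\mathcal Q(g,h)|\le C[g][h],\qquad |\Lambda g|\le C\nu[g],\qquad W|G(g)|\le C([g]+[g]^2).
$$

*Proof.* The second bound is Hölder's inequality. The third follows from the first two, because $[1]$ and $W\nu$ are bounded.

For the first, conservation of energy gives $\langle v\rangle\le\sqrt2\max(\langle v'\rangle,\langle v'_*\rangle)$, and hence
$$
\frac{WM_*}{W'W'_*}\le Ce^{-|v_*|^2/4}\frac{\langle v\rangle^\beta}{\langle v'\rangle^\beta\langle v'_*\rangle^\beta}\le Ce^{-|v_*|^2/4}\big(\langle v'\rangle^{-3}+\langle v'_*\rangle^{-3}\big).
$$
Thus $W|\mathcal Q(g,h)|\le C\int|Wg|(v')\,|Wh|(v'_*)\,d\pi$, where
$$
d\pi=|v-v_*|^\gamma|\cos\theta|\,e^{-|v_*|^2/4}\big(\langle v'\rangle^{-3}+\langle v'_*\rangle^{-3}\big)\,d\omega\,dv_* .
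$$
Under $|\cos\theta|\,d\omega$, the point $v'$ is uniformly distributed on the sphere with diameter $[v,v_*]$, and $v'_*$ is its antipode. So $v'$ and $v'_*$ have the same distribution under $\pi$. By Cauchy–Schwarz, it suffices to prove $\int|Wg|^2(v')\,d\pi\le C[g]^2$.

Write $v_*=v+r\omega+z$ with $z\perp\omega$. By the symmetry $\omega\to-\omega$ we may take $r>0$. Then $v'=v+r\omega$, $v'_*=v_*-r\omega$, and $d\omega\,dv_*=r^{-2}\,dv'\,dz$. Moreover
$$
|v-v_*|^\gamma|\cos\theta|\le r|z|^{\gamma-1},\qquad \langle v'_*\rangle^{-3}\le C\langle v_*\rangle^3\langle r\rangle^{-3}.
$$
The integral $\int_{\mathbb R^2}|z|^{\gamma-1}e^{-|z+z_0|^2/8}\,dz$ is bounded uniformly in $z_0$. So the distribution of $v'$ has density at most $Ck$, where
$$
k(v')=r^{-1}\langle v'\rangle^{-3}+r^{-1}\langle r\rangle^{-3}e^{-(v\cdot\omega+r)^2/8}.
$$
By Hölder's inequality, $\int|Wg|^2k\,dv'\le[g]^2\big(\int k^{5/4}\langle v'\rangle\,dv'\big)^{4/5}$. Using $\langle v'\rangle\le\sqrt2\langle v\rangle\langle r\rangle$, we find
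$$
\int k^{5/4}\langle v'\rangle\,dv'\le C\int\frac{dv'}{|v-v'|^{5/4}\langle v'\rangle^{11/4}}+C\int_0^\infty\frac{r^{3/4}}{\langle r\rangle^{11/4}}\Big(\langle v\rangle\int_{\mathbb S^2}e^{-(v\cdot\omega+r)^2/8}\,d\omega\Big)dr .
$$
The first integrand is at most $r^{-5/4}$ for $r\le1$, and at most $r^{-4}+\langle v'\rangle^{-4}$ for $r\ge1$. The spherical integral equals $2\pi\int_{-1}^1e^{-(|v|s+r)^2/8}\,ds\le C/\langle v\rangle$. Both terms are therefore bounded uniformly in $v$. ∎

## 4. Transport, local existence and balance laws

For $(x,v)\in\mathcal O\cup\Gamma_+$, let $\tau=\inf\{s>0:X_{-s}\notin\Omega\}\in(0,\infty]$. Consider the linear problem
$$
Du+\ell u=S,\qquad u(0)=u_0. \tag{6}
$$
Put $I(s)=\exp\big(-\int_0^s\ell(t-r,X_{-r},V_{-r})\,dr\big)$. The solution of (6) with zero incoming data is
$$
u^\flat(t,x,v)=\mathbf 1_{t<\tau}\,I(t)\,u_0(X_{-t},V_{-t})+\int_0^{\min(t,\tau)}I(s)\,S(t-s,X_{-s},V_{-s})\,ds. \tag{7}
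$$

**Lemma 2.** *Let $\beta\ge3$, $\alpha\in\{-\lambda,\lambda\}$ and $\ell\ge\alpha+\lambda$. Suppose that $\ell/\langle v\rangle$, $WS/(1+\ell)$ and $Wu_0$ are bounded. Then (6) has a unique admissible solution, which is nonnegative if $u_0,S\ge0$. If $|\overline{u^\flat}|\le me^{-\alpha t}$, then*
$$
|\bar u|\le Cme^{-\alpha t},\qquad |u-u^\flat|\le Cme^{-\alpha t},
$$
*with $C$ independent of $T$ and $\ell$.*

*Proof.* We first show that
$$
q:=\sup_x\int e^{-\lambda\tau}\,d\sigma_x<1 .
$$
In a ball of fixed radius about $x\in\partial\Omega$, and in suitable coordinates, $\Omega=\{y_3<\varphi(y_1,y_2)\}$ with $\varphi$ Lipschitz of fixed constant $L$. Let $r=1/(4+4L)$ and $|v-e_3|\le r$. Then $n\cdot v\ge\frac34(1+L^2)^{-1/2}$.

There is $s_0>0$, independent of $x$, such that for $0<s\le s_0$ the point $X_{-s}$ lies in the ball and equals $x-s\tilde v$ with $|\tilde v-e_3|\le2r$. It is then at least $s/2$ below the graph. Hence $\sigma_x(\tau\ge s_0)\ge c>0$, and $q<1$.

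The hypotheses give $\|u^\flat\|_T<\infty$. The solution of (6) with bounded incoming data $j(t,x)$ is $u^\flat+Pj$, where
$$
Pj=\mathbf 1_{\tau<t}\,I(\tau)\,j(t-\tau,X_{-\tau}).
$$
It is admissible exactly when $j=\overline{u^\flat}+\overline{Pj}$.

If $|j|\le e^{-\alpha t}$, then $|Pj|\le e^{-\alpha t}e^{-\lambda\tau}$. So $j\mapsto\overline{Pj}$ is a positive operator of norm at most $q$ for the norm $\operatorname{ess\,sup}e^{\alpha t}|j|$. Its Neumann series gives all the assertions, with $C=(1-q)^{-1}$. ∎

**Lemma 3.** *There are $c_1>0$ and $C_1\ge1$ with the following property. If $u_0\ge-1$ and $\|u_0\|\le m$, then (2) has a solution $u\ge-1$ on $[0,c_1/(1+m)]$ with $\|u(t)\|\le C_1m$. On any time interval, a solution $u\ge-1$ is the only solution with its initial datum.*

*Proof.* For $T\le1$ and $\ell\ge0$, formula (7) and Lemma 2 with $\alpha=-\lambda$ show that the solution of (6) satisfies
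$$
\|u\|_T\le C_*(\|u_0\|+T\|S\|_T),\qquad C_*\ge1. \tag{8}
$$
The same holds for the weaker norm $\|\cdot\|'_T$ in which $\beta$ is replaced by $\beta-1\ge3$.

The set $\mathcal K=\{g\ge-1:\|g\|_T\le2C_*m\}$ is complete for $\|\cdot\|'_T$. Map $g\in\mathcal K$ to the admissible solution of
$$
Du+\Lambda(1+g)\,u=G(g),\qquad u(0)=u_0 .
$$
The function $1+u$ solves the same equation with source $\mathcal Q(1+g,1+g)\ge0$, so $u\ge-1$. By Lemma 1 and (8), $\|u\|_T\le C_*m+CTm(1+m)$.

For two inputs $g_1,g_2$,
$$
\big(D+\Lambda(1+g_1)\big)(u_1-u_2)=G(g_1)-G(g_2)-u_2\,\Lambda(g_1-g_2).
$$
Apply Lemma 1 with $\beta-1$, and note that $\|\nu u_2\|'_T\le C\|u_2\|_T$. This gives
$$
\|u_1-u_2\|'_T\le CT(1+m)\,\|g_1-g_2\|'_T .
$$
For $T=c_1/(1+m)$ with $c_1$ small, the map is a contraction of $\mathcal K$. The same difference estimate, on successive short intervals, proves uniqueness. ∎

Define the dissipation $\mathcal D(u)\ge0$ by
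$$
\mathcal D(u)^2=\int_{\mathcal O_T}|u-\Pi u|^2M+\int_0^T\!\!\int_{\Gamma_+}|u-\bar u|^2M\,n\cdot v .
$$

**Lemma 4.** *Let $u\ge-1$ be a solution on $[0,T]$ with $\int_{\mathcal O}u_0M=0$. Then $\int_{\mathcal O}u(t)M=0$ for all $t$, and*
$$
\int_{\mathcal O}|u(t)|M\le C\sqrt{\mathcal E(F_0)}, \tag{9}
$$
$$
c\,\mathcal D(u)^2\le\int_{\mathcal O}u_0^2M-\int_{\mathcal O}u(T)^2M+CT\|u\|_T^3, \tag{10}
$$
$$
\|Du\|_{L^1_M}\le C\sqrt T\,\mathcal D(u)+CT\|u\|_T^2. \tag{11}
$$

*Proof.* Take $U=M\psi(u)$ in (1). The boundary condition gives
$$
\Big[\int_{\mathcal O}\psi(u)M\Big]_0^t+\int_0^t\!\!\int_{\Gamma_+}\big(\psi(u)-\psi(\bar u)\big)M\,n\cdot v=\int_{\mathcal O_t}\psi'(u)\,Q(F,F).
$$
The choice $\psi(r)=r$ gives conservation of mass.

For (9), let $0<\delta<1$, $F_\delta=F+\delta M$, and $\psi(r)=(1+\delta+r)\log(1+\delta+r)-\delta-r$. The boundary term is nonnegative by Jensen's inequality. Also $\psi'(u)=\log(F_\delta/M)$, so $\int\psi'(u)\,Q(F_\delta,F_\delta)\,dv\le0$. With constants depending on $\|u\|_T$,
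$$
|\psi'(u)|\le C(|\log\delta|+\langle v\rangle^2),\qquad |Q(F,F)-Q(F_\delta,F_\delta)|\le C\delta\langle v\rangle e^{-|v|^2/4}.
$$
Letting $\delta\to0$ gives $\mathcal E(F(t))\le\mathcal E(F_0)$. Pinsker's inequality then gives (9).

By Lemma 1, the quadratic terms in (3) are at most $C\nu\|u\|_T^2/W$. Both $\nu M/W^2$ and $\nu M/W$ are integrable. For $\psi(r)=r^2$, the boundary term above is the one in $\mathcal D(u)^2$, so (4) gives (10).

Finally, the collision symmetries give
$$
\int|\mathcal Lg|M\,dv\le4\int\nu|g|M\,dv\le C\Big(\int g^2M\,dv\Big)^{1/2}.
$$
Since $\mathcal Lu=\mathcal L(u-\Pi u)$, this proves (11). ∎

## 5. Trajectories do not concentrate

**Lemma 5.** *For $T,R,\eta>0$ there is $C_{T,R,\eta}$ such that, for all Borel $a:\mathbb R\times\mathbb R^3\to[0,\infty)$, all $t$ and all $x\in\bar\Omega$,*
$$
\int_0^T\!\!\int_{|v|\le R}a\big(t-s,X_{-s}(x,v)\big)\,dv\,ds\le\eta\sup a+C_{T,R,\eta}\|a\|_{L^1}.
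$$
*In particular, the image of $ds\,dv$ under $(s,v)\mapsto(t-s,X_{-s})$ is absolutely continuous.*

*Proof.* The matrix $J(s)=\partial_vX_{-s}(x,v)$ solves
$$
J''=-\nabla^2\Phi(X_{-s})\,J,\qquad J(0)=0,\qquad J'(0)=-\mathrm{Id}.
$$
Since the Hessian is symmetric, $J^{\mathsf T}J'-J'^{\mathsf T}J$ is constant, hence zero.

We claim that the zeros of $s\mapsto\det J(s)$ do not accumulate. Otherwise there are $s_k\to s$ with $s_k\ne s$, and unit vectors $e_k\to e$, such that $J(s_k)e_k=0$. Then $J(s)e=0$, and
$$
0=\frac{J(s_k)e_k\cdot J'(s_k)e}{s_k-s}=J'(s_k)e_k\cdot\frac{J(s_k)e}{s_k-s}\longrightarrow|J'(s)e|^2 .
$$
By uniqueness for the linear equation, $Je\equiv0$. This contradicts $J'(0)e=-e$.

Consequently the continuous functions $x\mapsto\int_0^T\!\int_{|v|\le R}(2-|\det J|/\delta)_+\,dv\,ds$ decrease to $0$ as $\delta\downarrow0$. By Dini's theorem they do so uniformly on $\bar\Omega$. Fix $\delta$ so that $\{(s,v):|\det J|<\delta\}$ has measure at most $\eta$ for every $x$. This set contributes at most $\eta\sup a$.

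Where $|\det J|\ge\delta$, we have a uniform bound $|J^{-1}|\le L$. By uniform continuity, we can divide $\{|v|\le R\}$ into $N$ convex pieces on each of which $J$ oscillates by at most $1/(2L)$, for all $s\in[0,T]$ and $x\in\bar\Omega$. The map $v\mapsto X_{-s}$ is then injective on every piece containing a point with $|\det J|\ge\delta$. Changing variables on these pieces bounds the remaining contribution by $N\delta^{-1}\|a\|_{L^1}$. ∎

## 6. From $L^1$ smallness to $L^\infty$ decay

**Proposition 6.** *There is $C_2\ge1$ with the following property. For all $T,K\ge1$ there is $\varepsilon=\varepsilon(T,K)>0$ such that, if $u\ge-1$ is a solution on $[0,T']$ with $T'\le T$, if $0<m\le K$, and if*
$$
\|u_0\|\le m,\qquad \|u\|_{T'}\le Km,\qquad \int_{\mathcal O_{T'}}|u|M\le\varepsilon m,
$$
*then $\|u(t)\|\le C_2\,m(1+m)^2e^{-\lambda t}$ on $[0,T']$.*

The point is that $C_2$ does not depend on $T$ or $K$.

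*Proof.* Write $o(1)$ for quantities that tend to $0$ as $\varepsilon\to0$, with $T,K$ fixed, uniformly in everything else. Let $a(t,x)=[u]/m$ on $(0,T')\times\Omega$, and $a=0$ elsewhere. Then $a\le CK$, and (5) gives $\|a\|_{L^1}=o(1)$.

*Step 1: the averages decay.* Write (2) as (6) with $\ell=\nu$ and $S=G(u)-u\Lambda u$. By Lemma 1, $W|S|\le C_K\,m\,\nu a$.

The first term of (7) has norm at most $me^{-2\lambda t}$. The second term, which we call $z$, satisfies
$$
W|z|\le C_K\,m\int_0^{\min(t,\tau)}I(s)\,\nu(X_{-s},V_{-s})\,a(t-s,X_{-s})\,ds .
$$
Since $\int I\nu\,ds\le1$, we have $W|z|\le C_Km$. For $|v|\le R$, both $1/W$ and $\nu$ are bounded along the flight by a constant $C_R$. Lemma 5 therefore gives $\int_{|v|\le R}|z|\,dv=o(1)\,m$ for each fixed $R$. By (5), $[z]=o(1)\,m$, at interior and boundary points alike.

Choose $\varepsilon$ so that $[z]\le me^{-\lambda T}$. Then $[u^\flat]\le Cme^{-\lambda t}$, and hence $|\overline{u^\flat}|\le Cme^{-\lambda t}$. Lemma 2 with $\alpha=\lambda$ yields
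$$
[u]\le Cme^{-\lambda t},\qquad |\bar u|\le Cme^{-\lambda t}, \tag{12}
$$
with $C$ independent of $T$ and $K$.

*Step 2: the supremum decays.* Now use (2) as it stands, with $\ell=\nu+\Lambda u=\Lambda(1+u)\ge0$. By (12) and Lemma 1, $\ell\ge\nu(1-Cme^{-\lambda t})$. So $\ell\ge\frac32\lambda$ for $t\ge t_*$, where $t_*\geq 0$ is given by $e^{\lambda t_*}=C'(1+m)$ with $C'$ a large constant.

Along a flight starting at time $t_0\ge0$, the function $y=W|u|$ satisfies
$$
y'+\ell y\le Cm(1+m)e^{-\lambda t},\qquad y(t_0)\le Cme^{-\lambda t_0},
$$
again by (12) and Lemma 1. Since $\ell\ge0$, we get $y\le Cm(1+m)$ throughout. Hence $Y=e^{\lambda t}y\le Cm(1+m)^2$ up to time $\max(t_0,t_*)$. After that time, $Y'+\frac\lambda2Y\le Cm(1+m)$, so the bound persists. ∎

## 7. From small dissipation to $L^1$ smallness

**Proposition 7.** *For $T,\eta>0$ there is $C_{T,\eta}$ such that every admissible $u$ with $\int_{\mathcal O_T}uM=0$ satisfies*
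$$
\|u\|_{L^1_M}\le\eta\|u\|_T+C_{T,\eta}\big(\mathcal D(u)+\|Du\|_{L^1_M}\big).
$$

*Proof.* Otherwise there are such functions $u_k$ with
$$
\|u_k\|_T=1,\qquad \|u_k\|_{L^1_M}\ge\eta,\qquad \mathcal D(u_k)+\|Du_k\|_{L^1_M}\to0 .
$$
Put $p_k=\Pi u_k$, so that $\|u_k-p_k\|_{L^1_M}\to0$. The coefficients of the polynomials $p_k$ are bounded in $L^\infty((0,T)\times\Omega)$. Along a subsequence they converge weak-$*$ to those of
$$
p=\rho(t,x)+\xi(t,x)\cdot v+\vartheta(t,x)|v|^2 .
$$
We show that $p=0$ and that the convergence is strong, which is a contradiction.

*Step 1: $p=0$.* Extend $p$ by zero for $x\notin\Omega$. Let $\varphi\in C_c^\infty((0,T)\times\mathbb R^3\times\mathbb R^3)$, and apply (1) to $u_k\varphi$. We have $u_k=\bar u_k$ on $\Gamma_-$, and $\mathcal D(u_k)$ controls $u_k-\bar u_k$ on $\Gamma_+$. Therefore
$$
\int_{\mathcal O_T}u_k\,D\varphi=\int_0^T\!\!\int_{\partial\Omega}\bar u_k\;n\cdot\Big(\int_{\mathbb R^3}v\,\varphi\,dv\Big)dS\,dt+o(1).
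$$
The inner integral vanishes if $\varphi$ is a second $v$-derivative of a test function. Hence $\nabla_v^2(Dp)=0$ in distributions on the whole of $(0,T)\times\mathbb R^3\times\mathbb R^3$. But
$$
Dp=|v|^2\,v\cdot\nabla_x\vartheta+\Big(|v|^2\partial_t\vartheta+\sum_{i,j}v_iv_j\,\partial_{x_i}\xi_j\Big)+(\text{terms affine in }v),
$$
so the cubic and quadratic parts vanish.

The cubic part gives $\nabla_x\vartheta=0$ on $(0,T)\times\mathbb R^3$. Since $\vartheta$ has bounded support, $\vartheta=0$. The quadratic part then gives $\partial_{x_i}\xi_i=0$ for each $i$, so $\xi=0$ for the same reason.

Taking $\varphi$ supported in $\mathcal O_T$ now gives $\partial_t\rho+v\cdot\nabla_x\rho=0$ there. Since $\Omega$ is connected, $\rho$ is constant. It is zero because $\int p_kM=\int u_kM=0$.

*Step 2: strong convergence.* Let $\chi_1,\dots,\chi_5$ be a basis of the range of $\Pi$ that is orthonormal in $L^2(\{|v|\le1\},dv)$. Write $p_k=\sum_jc_{k,j}(t,x)\chi_j(v)$. By Step 1, $c_{k,j}\to0$ weak-$*$.

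Fix a compact $Z\subset(0,T)\times\Omega$. Choose $s_0>0$ so that $(t-s,X_{-s})\in(0,T)\times\Omega$ whenever $(t,x)\in Z$, $|v|\le1$ and $0\le s\le s_0$. The flow preserves $M\,dx\,dv$, so for such $s$,
$$
\int_{Z\times\{|v|\le1\}}\big|p_k(t,x,v)-p_k(t-s,X_{-s},V_{-s})\big|\,M\le s_0\|Du_k\|_{L^1_M}+2\|u_k-p_k\|_{L^1_M}\to0 .
$$
On this set $M$ is bounded below. Testing the difference against $\chi_i(v)$ and averaging in $s$, we obtain
$$
c_{k,i}(t,x)-\frac1{s_0}\sum_j\int_0^{s_0}\!\!\int_{|v|\le1}\chi_i(v)\,\chi_j(V_{-s})\,c_{k,j}(t-s,X_{-s})\,dv\,ds\longrightarrow0\quad\text{in }L^1(Z).
$$
For fixed $(t,x)$, Lemma 5 shows that each double integral is the pairing of $c_{k,j}$ with an $L^1$ function independent of $k$. These integrals therefore tend to $0$ pointwise, and they are uniformly bounded. So $c_{k,i}\to0$ in $L^1(Z)$.

Since $Z$ is arbitrary and the $c_{k,i}$ are bounded, $\|p_k\|_{L^1_M}\to0$. This contradicts $\|u_k\|_{L^1_M}\ge\eta$. ∎

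## 8. Proof of the theorem

Uniqueness and nonnegativity come from Lemma 3.

**Part (a).** Fix $T\ge1$ with $4C_2e^{-\lambda T}\le\frac12$, and let $m=\|u_0\|$, which we may assume positive. Applying Lemma 3 a fixed number of times gives $K\ge1$ such that, if $m\le1/K$, the solution exists on $[0,T]$ and $\|u\|_T\le Km$. Let $\varepsilon=\varepsilon(T,K)$. The numbers $T,K,\varepsilon$ depend only on $\Omega,\Phi,B,\beta$.

Proposition 7 with $\eta=\varepsilon/(4K)$, together with (11), gives for small $m$
$$
\|u\|_{L^1_M}\le\tfrac14\varepsilon m+C\mathcal D(u)+Cm^2\le\tfrac12\varepsilon m+C\mathcal D(u).
$$
There are two cases.

- If $\|u\|_{L^1_M}\le\varepsilon m$, then Proposition 6 gives $\|u(T)\|\le m/2$.
- Otherwise $m\le C\mathcal D(u)$, and so $\|u(T)\|\le Km\le C\mathcal D(u)$.

In both cases $\|u(T)\|^2\le\frac14m^2+C\mathcal D(u)^2$. By (10), there are $C_3,\delta>0$ such that, for $m\le\delta$,
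$$
\|u(T)\|^2+C_3\int_{\mathcal O}u(T)^2M\le\tfrac12\|u_0\|^2+C_3\int_{\mathcal O}u_0^2M .
$$
The functional $\mathcal N(g)=\|g\|^2+C_3\int_{\mathcal O}g^2M$ satisfies $\|g\|^2\le\mathcal N(g)\le C_4\|g\|^2$. Hence
$$
\mathcal N(u(T))\le\Big(1-\frac1{2C_4}\Big)\mathcal N(u_0)\qquad\text{whenever }\mathcal N(u_0)\le\delta^2 .
$$
This condition, the mass condition and the bound $u\ge-1$ all hold again at time $T$. Iterating proves (a), with $\delta_0=\delta/\sqrt{C_4}$ and $e^{-2\lambda_0T}=1-1/(2C_4)$.

**Part (b).** Put $A'=4C_2A^3$ and $K=C_1A'/A\ge A$. Choose $T\ge1$ with $A'e^{-\lambda T}\le\delta_0$. By (9), we can choose $\varepsilon_A$ so that $\mathcal E(F_0)\le\varepsilon_A$ implies
$$
\int_{\mathcal O_{T'}}|u|M\le\varepsilon(T,K)\,A
$$
on every interval of existence $[0,T']$ with $T'\le T$.

Suppose the solution exists on $[0,t_1]$, with $t_1<T$, and satisfies
$$
\|u(t)\|\le A'e^{-\lambda t}. \tag{13}
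$$
This is true for $t_1=0$. Lemma 3 extends the solution to $T'=\min\{T,\ t_1+c_1/(1+A')\}$, with $\|u\|_{T'}\le C_1A'=KA$. Proposition 6 with $m=A$ then gives (13) on $[0,T']$. After finitely many steps, (13) holds on $[0,T]$.

In particular $\|u(T)\|\le\delta_0$. By part (a) the solution is global, and for $t\ge T$,
$$
\|u(t)\|\le CA'e^{-\lambda T}e^{-\lambda_0(t-T)}\le CA^3e^{-\min(\lambda_0,\lambda)t}.
$$
Together with (13), this proves (b). ∎
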